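\documentclass[aps,physrev,amsmath,amssymb,reprint,nofootinbib]{revtex4-2}
\usepackage{physics}
\usepackage{hyperref}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tF}{\tilde F}

\begin{document}

\title{Quantum expectation-value estimation by residual sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of measurements needed for an expectation value limits the use of variational quantum algorithms.
Computational basis sampling lowers this number for states concentrated on $R$ basis states, but it is biased by truncation and its variance can grow in proportion to $R$.
Here we propose an algorithm with neither drawback.
It takes a conventional measurement scheme, with worst-case variance $v_*$ per shot, and a classically known reference state at infidelity $\delta$ from the prepared state.
Its estimate is unbiased for every pure or mixed state, and its standard deviation per shot is at most $\Delta+7\sqrt{\delta v_*}$.
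Here $\Delta$ is the standard deviation of an ideal projective measurement of the observable, which is zero for eigenstates.
The reference is never prepared. On $N$ qubits the algorithm adds two ancilla qubits and at most $5N$ CNOT gates with feed-forward, whatever the value of $R$.
The reference can also be learned from the device, so that an unknown eigenstate on $R$ basis states, one of them dominant, needs only $\mathcal O(\sqrt{v_*R}/\epsilon)$ shots for precision $\epsilon$.
We prove that no unbiased method improves our worst-case variance by more than a constant factor unless it also lowers $v_*$.
We also prove that, without feed-forward, circuits much smaller than $R$ cannot in general bring the variance below order $\sqrt\delta$.
\end{abstract}

\maketitle

\section{Introduction}

Many algorithms for near-term quantum devices, including the variational quantum eigensolver (VQE)~\cite{peruzzo}, end by estimating an expectation value from repeated measurements.
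In quantum chemistry the energy is wanted to about $10^{-3}$~Hartree, and the number of shots needed for this precision is a serious obstacle even for small molecules~\cite{gonthier}.

The standard approach splits the observable into parts that are easy to measure.
It has been refined by Pauli grouping~\cite{verteletskyi,crawford}, orbital rotations~\cite{huggins}, classical shadows~\cite{huang,hadfield} and overlapping groups~\cite{gresch,rowland}.
In all of these methods the parts fluctuate even when their sum does not.
A large variance can therefore remain when the state is an eigenstate and is almost completely known.

A second approach uses the structure of the state.
Kohda \textit{et al.}~\cite{kohda} observed that molecular ground states are often concentrated on a small number $R$ of computational basis states.
Their computational basis sampling (CBS) measures the weights and interference factors of those states with at most $N$ extra CNOT gates on $N$ qubits, and discards the rest of the wavefunction.
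Later work diagonalizes the Hamiltonian in a sampled subspace~\cite{kanno,robledo}, learns sparse states~\cite{sen,lee}, or evaluates a mixed estimator against a sparse reference~\cite{lenihan25,lenihan26}.
These methods can save many shots. However, they return the expectation value of the prepared state only when that state is exactly sparse or is an eigenstate.

In this study we propose \textit{residual sampling}, which exploits concentration without such assumptions.
The known part of the state is treated classically, and the remainder is sampled instead of discarded.
Given a reference state at infidelity $\delta$, the algorithm turns a conventional scheme with worst-case variance $v_*$ into an unbiased one with variance of order $\Delta^2+\delta v_*$, where $\Delta^2$ is the quantum variance of the observable.
It adds at most $5N$ CNOT gates.
To our knowledge, it is the first unbiased estimator for general observables that attains this variance with a gate count independent of $R$.
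The price is mid-circuit measurement with feed-forward.

We also show how to learn the reference from the device, which is the setting of CBS.
For a family of concentrated eigenstates, this reduces the shot count from order $R/\epsilon^2$ to order $\sqrt R/\epsilon$ at fixed energy scales.
Two lower bounds show that the dependence on $\delta$ is optimal and that feed-forward cannot in general be dropped.
All results are analytical, and we report no numerical experiments.

Section~\ref{sec:method} reviews the conventional methods and presents the algorithm.
Section~\ref{sec:var} states the variance bounds and comparisons.
Section~\ref{sec:disc} discusses related work and limitations, and Sec.~\ref{sec:sum} concludes.
The proofs are in the Appendices.

\section{Methods}\label{sec:method}

We are given independent copies of an $N$-qubit state $\rho$, pure or mixed, and wish to estimate $\Tr(\rho O)$ for a Hermitian operator $O$.
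For a state $\omega$ we write $\Var_\omega(A)=\Tr(\omega A^2)-[\Tr(\omega A)]^2$, and we put
\begin{equation}
\Delta=\sqrt{\Var_\rho(O)} .
\end{equation}
Gates are ideal unless stated otherwise.

\subsection{Conventional methods and computational basis sampling}

A conventional method, which we call a \textit{base scheme}, is a decomposition
\begin{equation}
O=\sum_g\pi_gF_g,\qquad
F_g=\sum_x f_g(x)\,U_g^\dagger\dyad{x}U_g .
\label{eq:base}
\end{equation}
In setting $g$, one applies the circuit $U_g$, measures a bit string $x$ and reports the real number $f_g(x)$.
If a fraction $\pi_g$ of $L$ shots is spent on setting $g$, the variance is $v(\rho)/L$, where
\begin{equation}
v(\omega)=\sum_g\pi_g\Var_\omega(F_g),\qquad v_*=\max_\omega v(\omega).
\label{eq:v}
\end{equation}
Drawing $g$ at random can only add to this variance.
All the grouping and shadow methods cited above have this form.
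For example, $O=\sum_{i=1}^Mc_iP_i$ can be measured one Pauli string at a time with $v_*\le(\sum_i|c_i|)^2$.

Let $h$ be half the difference between the largest and smallest eigenvalues of $O$, so that $\max_\omega\Var_\omega(O)=h^2$.
The triangle inequality for standard deviations and the Cauchy--Schwarz inequality give
\begin{equation}
\Var_\omega(O)\le v(\omega),\qquad h^2\le v_* .
\label{eq:basic}
\end{equation}

For a pure state $\ket\psi$, let $z_1,z_2,\dots$ be the bit strings in order of decreasing weight, and define the tail weight
\begin{equation}
\tau_R=1-\sum_{r=1}^R|\braket{z_r}{\psi}|^2 .
\end{equation}
CBS uses $2R-1$ circuits to estimate the expectation value in the normalized truncation of $\ket\psi$ to $z_1,\dots,z_R$.
The truncation error does not decrease with the number of shots.

\subsection{Our method}

\subsubsection{Idea: the residual of a reference state}

Let $\ket\phi$ be a classically known unit vector, such as a combination of $R$ computational basis states.
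We write $\phi=\dyad\phi$ and
\begin{equation}
Q=I-\phi,\qquad \delta=\Tr(\rho Q),\qquad \xi=Q\rho Q/\delta .
\end{equation}
We call $\xi$ the residual state; it may be any state if $\delta=0$.
The reference also determines a number $\sigma\ge0$ and a unit vector $\ket\eta$ orthogonal to $\ket\phi$ through
\begin{equation}
O\ket\phi=O_\phi\ket\phi+\sigma\ket\eta,\qquad O_\phi=\ev{O}{\phi}.
\end{equation}
Thus $\sigma^2=\Var_\phi(O)$.

Suppose that $W$ is an observable with eigenvalues $\pm1$ and $W\ket\phi=\ket\eta$.
The Hermitian operator $O-O_\phi-\sigma W$ annihilates $\ket\phi$, so it is unchanged when multiplied by $Q$ on both sides.
Hence
\begin{equation}
O=O_\phi+\sigma W-\sigma\,QWQ+Q(O-O_\phi)Q .
\label{eq:split}
\end{equation}
If $\sigma=0$, the two terms containing $W$ are omitted.

The first term in Eq.~\eqref{eq:split} is a known number.
The second has variance at most $\sigma^2$.
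The last two act only on the residual, which has weight $\delta$, so they should be measurable with variance proportional to $\delta$.
One could achieve this by first measuring $Q$, but that requires undoing and redoing the preparation of $\ket\phi$, at a cost that grows with $R$.
We avoid this step.

\subsubsection{Evaluation of each component}\label{sec:comp}

We call an orthonormal basis $\{\ket{e_x}\}$ \textit{sequential} if it is measured one qubit at a time, with the basis of qubit $j$ depending on the earlier outcomes $x_{<j}$.
Let $u_j(x_{<j})$ be the one-qubit rotation applied before qubit $j$ is read.
For a state $\ket\alpha$, we write $\alpha_x=\braket{e_x}{\alpha}$, and $p_\alpha(b|x_{<j})$ for the conditional probability of $x_j=b$ under the distribution $|\alpha_x|^2$.

A suitable $W$ can always be chosen diagonal in a sequential basis, so measuring it needs no entangling gates.
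This follows from the local discrimination of orthogonal states by Walgate \textit{et al.}~\cite{walgate}; see Appendix~\ref{app:W}.
Zhou, Zou and Jiang used measurements of this kind to saturate the quantum Cram\'er--Rao bound~\cite{zhou}.

The residual terms are measured by the following \textit{interference circuit}.
It is specified by a sequential basis and two known states $\ket\alpha,\ket\beta$.
It uses a control qubit $C$, initially in $\ket+$, and one helper qubit, and it outputs two strings $x,y$.
For $j=1,\dots,N$:
\begin{enumerate}
\item[(a)] Apply $u_j(x_{<j})$ to qubit $j$ if $C=0$, and $u_j(y_{<j})$ if $C=1$.
\item[(b)] Prepare the helper in $\sum_b\sqrt{p_\beta(b|y_{<j})}\ket b$ if $C=0$, and in $\sum_b\sqrt{p_\alpha(b|x_{<j})}\ket b$ if $C=1$.
\item[(c)] Apply a CNOT from qubit $j$ to the helper. Measure the helper, call the result $s_j$, and reset it.
\item[(d)] If $s_j=1$, apply a CNOT from $C$ to qubit $j$. Measure qubit $j$, call the result $x_j$, and set $y_j=x_j\oplus s_j$.
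\end{enumerate}
Steps (a) and (b) are coherently controlled by $C$.
At the end, apply $\mathrm{diag}(e^{i\arg\beta_y},e^{i\arg\alpha_x})$ to $C$.

Appendix~\ref{app:circ} shows that, for input $\ket\psi$ and output $(x,y)$, the control is left in the unnormalized state
\begin{equation}
\frac{1}{\sqrt2}\big(\psi_x\beta_y\ket0+\alpha_x\psi_y\ket1\big).
\label{eq:control}
\end{equation}
The circuit has at most $3N$ CNOT gates in a fixed product basis, and at most $5N$ in any sequential basis.
To use the basis $U_g^\dagger\ket x$, we first apply $U_g$, without control, and replace $\ket\alpha,\ket\beta$ by $U_g\ket\alpha,U_g\ket\beta$.

For $\ket\alpha=\ket\beta=\ket\phi$, Eq.~\eqref{eq:control} is the result of a swap test~\cite{buhrman} against $\ket\phi$ in which both registers are then measured.
The second register is never built, because its conditional probabilities are supplied one qubit at a time.

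Now let $F=\sum_xf(x)\dyad{e_x}$, and subtract its mean in the reference: $\tF=F-\ev{F}{\phi}$, with eigenvalues $\tilde f(x)$.
\textit{Residual sampling of $F$} means running the circuit with $\ket\alpha=\ket\beta=\ket\phi$, measuring $C$ in the basis $\ket\pm$, and reporting
\begin{equation}
Y=\begin{cases}2[\tilde f(x)+\tilde f(y)]&\text{for outcome }-,\\[2pt]0&\text{for outcome }+.\end{cases}
\end{equation}
Appendix~\ref{app:moments} shows that
\begin{align}
\Pr(-)&=\delta/2,\label{eq:prob}\\
\E[Y]&=\Tr(\rho\,Q\tF Q),\label{eq:mean}\\
\E[Y^2]&\le2\delta\Tr[(\xi+\phi)\tF^2].\label{eq:second}
\end{align}
Most shots report exactly zero, and this is what suppresses the variance.

\subsubsection{Explicit algorithm}

\noindent\textbf{Algorithm:}
\begin{enumerate}
\item Compute $O_\phi$, $\sigma$ and $\ket\eta$ classically, and choose positive integers $L_1,L_2,L_3$.
\item Measure $W$ on $L_1$ copies. Let $\bar Y_1$ be the average.
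\item Perform residual sampling of $W$ on $L_2$ copies. Let $\bar Y_2$ be the average.
\item On each of $L_3$ copies, draw $g$ with probability $\pi_g$ and perform residual sampling of $F_g$. Let $\bar Y_3$ be the average.
\item Output $\hat O=O_\phi+\sigma\bar Y_1-\sigma\bar Y_2+\bar Y_3$.
\end{enumerate}

Steps 2, 3 and 4 add at most $0$, $5N$ and $3N$ CNOT gates per shot, the last on top of $U_g$.
Suppose that $\ket\phi$ has $R$ nonzero amplitudes and $O$ has $M$ Pauli terms.
Then the classical cost per shot is polynomial in $R$, $M$ and $N$ for Pauli groupings, local Pauli shadows and orbital rotations (Appendix~\ref{app:cost}).

\section{Analytical comparisons of statistical fluctuations}\label{sec:var}

\subsection{Variance for a given reference}

Our main result is proved in Appendix~\ref{app:main}.

\medskip
\noindent\textbf{Result 1.}
\textit{For every base scheme, reference and state $\rho$, the estimate is unbiased, $\E[\hat O]=\Tr(\rho O)$. With $\bar\omega=(\xi+\phi)/2$,}
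\begin{equation}
\Var[\hat O]\le\frac{\sigma^2}{L_1}+\frac{4\delta\sigma^2}{L_2}+\frac{8\delta\,v(\bar\omega)}{L_3}.
\label{eq:main}
\end{equation}
\textit{Dividing $L$ shots in the ratio $\sigma:2\sigma\sqrt\delta:\sqrt{8\delta v_*}$ gives}
\begin{align}
L\,\Var[\hat O]&\le\big[\sigma(1+2\sqrt\delta)+\sqrt{8\delta v_*}\big]^2\label{eq:opt}\\
&\le\big(\Delta+7\sqrt{\delta v_*}\big)^2 .\label{eq:head}
\end{align}
\textit{The equal allocation $L_1=L_2=L_3=n$ gives}
\begin{equation}
\Var[\hat O]\le(2\Delta^2+20\,\delta v_*)/n .
\label{eq:equal}
\end{equation}

Rounding the allocation up costs at most three shots.
If it is based on upper bounds for $\delta$ and $v_*$, then Eqs.~\eqref{eq:opt} and \eqref{eq:head} hold with those bounds.
The equal allocation needs no prior information, and $\delta$ can be estimated from the same data by Eq.~\eqref{eq:prob}.

Neither $R$ nor $N$ appears explicitly in these bounds.
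As $\delta\to0$, the variance per shot approaches that of an ideal projective measurement of $O$.
For an eigenstate, it vanishes linearly in $\delta$.

\subsection{Concentrated states without a given reference}\label{sec:learn}

CBS does not assume that the amplitudes are known, and we can drop this assumption too.
Let $\rho=\dyad\psi$, and suppose only that some known sparse state $\ket\beta$ has overlap $w=|\braket{\beta}{\psi}|^2>0$.
This state plays the part of the dominant basis state $\ket{z_1}$ in CBS.
The Hartree--Fock state is the natural choice.
We proceed in three stages.
\begin{enumerate}
\item[(i)] Measure $n$ copies in the computational basis. Let $S$ be the set of strings observed.
\item[(ii)] Run the interference circuit $n$ times in the computational basis, with $\ket\beta$ and $\ket\alpha=|S|^{-1/2}\sum_{x\in S}\ket x$. Each time, measure $X$ or $Y$ on the control with equal probability. For outcome $t=\pm1$, set $\zeta=2t$ or $\zeta=-2it$, respectively. Record the vector $\sqrt{|S|}\,\zeta\ket x$ if $x\in S$, and the zero vector otherwise.
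\item[(iii)] Let $\ket\phi$ be the normalized average of the recorded vectors, or any basis state if the average is zero. Run the algorithm with $L_1=L_2=L_3=n$.
\end{enumerate}

\noindent\textbf{Result 2.}
\textit{This procedure uses $L=5n$ shots and is unbiased. For every $R$ simultaneously,}
\begin{equation}
\Var[\hat O]\le\frac{2\Delta^2}{n}+\frac{100\,v_*}{w}\Big(\frac{\tau_R}{n}+\frac{R}{n^2}\Big).
\label{eq:learn}
\end{equation}
\textit{Root-mean-square error $\epsilon$ is therefore reached with}
\begin{equation}
L=\mathcal O\bigg(1+\frac{\Delta^2}{\epsilon^2}+\frac{v_*\tau_R}{w\,\epsilon^2}+\frac1\epsilon\sqrt{\frac{v_*R}{w}}\bigg).
\label{eq:shots}
\end{equation}

The proof is in Appendix~\ref{app:learn}.
The procedure does not need $R$ as an input.
The tail weight, which is a source of bias in CBS, now only multiplies part of the variance.
The number $R$ appears only in a term of order $1/\epsilon$.

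\subsection{Comparison with computational basis sampling}

The gain persists when CBS has no truncation error.
Consider the model state used in Ref.~\cite{kohda} for allocating shots,
\begin{equation}
\ket\psi=\frac{\sqrt3}{2}\ket{z_1}+\frac{1}{2\sqrt{R-1}}\sum_{r=2}^R\ket{z_r}.
\label{eq:model}
\end{equation}
Suppose that it is an eigenstate of a real $O$ with eigenvalue $E$, and that $|\ev{O}{z_r}-E|\ge\gamma$ for $r\ge2$.
In Appendix~\ref{app:cbs} we evaluate the variance formula of Ref.~\cite{kohda} for this case.
Even with its optimal allocation, CBS needs
\begin{equation}
L_{\rm CBS}\ge\frac{\gamma^2(R-1)}{12\,\epsilon^2}
\label{eq:cbs}
\end{equation}
shots.
By Eq.~\eqref{eq:learn} with $w=3/4$ and $\Delta=\tau_R=0$, our method needs at most
\begin{equation}
L=58\sqrt{v_*R}/\epsilon+5 .
\end{equation}
This is a quadratic improvement in both $R$ and $1/\epsilon$.

\subsection{Lower bounds}

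We next ask whether a different measurement could do better than Result~1.
Consider any method that draws a setting, performs an arbitrary single-copy measurement, and reports a number with mean $\Tr(\omega O)$ for every state $\omega$.
We call it an \textit{unbiased scheme}.
As in Eq.~\eqref{eq:v}, we let $v(\omega)$ be its variance within a setting, averaged over settings, and $v_*$ the maximum of $v$.

\medskip
\noindent\textbf{Result 3.}
\textit{For every unbiased scheme, every reference and every $0\le\delta\le1$,}
\begin{equation}
\max_{\Tr(\rho Q)\le\delta}v(\rho)\ \ge\ (1-\delta)\sigma^2+\delta v_* .
\label{eq:lower}
\end{equation}

By the Cauchy--Schwarz inequality, the right side of Eq.~\eqref{eq:opt} is at most the right side of Eq.~\eqref{eq:lower} multiplied by
\begin{equation}
8+\frac{(1+2\sqrt\delta)^2}{1-\delta}=9+\mathcal O(\sqrt\delta).
\end{equation}
A scheme that beats our worst-case bound by more than this factor must therefore have a smaller $v_*$ than our base scheme.
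In other words, it must already be better for arbitrary states.
Appendix~\ref{app:lower1} gives the proof, together with a similar reduction for biased and adaptive methods.

The last result shows that feed-forward is needed.

\medskip
\noindent\textbf{Result 4.}
\textit{There is a constant $c>0$ with the following property. Let $R=2^k$ with $1\le k\le N$, let $0<\delta\le1/2$, and let $G\ge\max(k,2)$ be an integer with}
\begin{equation}
G\ln(G/\delta)\le c\,R\,\delta^{3/2}.
\label{eq:size}
\end{equation}
\textit{Then there are a reference with at most $R$ nonzero amplitudes, a projector $O$, and a state $\rho$ with $\Tr(\rho Q)\le\delta$ such that:}
\begin{enumerate}
\item[(i)] \textit{Every unbiased scheme whose circuits consist of at most $G$ one- and two-qubit gates, with any number of ancillas and a final computational-basis measurement, has $v(\rho)\ge\sqrt\delta/104$.}
\item[(ii)] \textit{The interference circuit gives an unbiased estimator with variance at most $2\delta$, using at most $3k$ CNOT gates.}
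\end{enumerate}

The proof is in Appendix~\ref{app:lower2}.
Thus no unbiased scheme built from grouping, shadow or CBS circuits of size independent of $R$ can reproduce Result~1 in general.

\section{Discussion}\label{sec:disc}

\subsection{Advantages over existing methods}

The closest recent method is the mixed estimator of Lenihan \textit{et al.}~\cite{lenihan26}, which uses the same decomposition of $O\ket\phi$.
For an exact ground state and a good reference it needs about $\sigma^2/(4\epsilon^2)$ shots, which is fewer than our bound.
However, it is guaranteed to equal $\Tr(\rho O)$ only for eigenstates, and its direct-overlap protocols use preparation circuits for $\ket\phi$ and $\ket\eta$ that grow with $R$.
Our estimate is valid for all states, so its mean remains a variational upper bound on the ground-state energy.

Our circuit also removes the growth with $R$ from the mixed estimator itself.
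With $\ket\alpha=\ket\phi$ and $\ket\beta=\ket\eta$ in Eq.~\eqref{eq:control}, the outcome of $X$ on the control has mean $\Re\mel{\eta}{\rho}{\phi}$.
For an eigenstate with $\delta<1$, the eigenvalue is $O_\phi+\sigma\Re\mel{\eta}{\rho}{\phi}/(1-\delta)$.
Both unknown quantities are measured with at most $3N$ CNOT gates.

Another option is to learn a sparse approximation $\ket\phi$ and output $O_\phi$.
For an eigenstate the error is at most $2h\delta$.
With the near-optimal rate $\delta=\tilde{\mathcal O}(R/L)$ of sparse tomography~\cite{sen}, this guarantees precision $\epsilon$ with $\tilde{\mathcal O}(hR/\epsilon)$ shots for an exactly sparse state.
At constant $w$, Eq.~\eqref{eq:shots} is smaller when $R\gg v_*/h^2$, and it also allows a tail.
Conversely, such tomography can supply a state $\ket\beta$ with $w\ge1/2$ when no basis state is dominant.

Common randomized measurements~\cite{vermersch} also subtract the reference mean in each setting, and we borrow this step.
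By itself it reduces only the fluctuation between settings and leaves $v(\rho)$ unchanged.
Classically boosted eigensolvers~\cite{radin,izmaylov} and amplified amplitude estimation~\cite{simon} can gain more from a reference than we do.
They use stronger access: circuits that prepare the orthogonal component, or coherent repeated calls to the state preparation.
We use only copies of $\rho$.

The closest precursor of the interference circuit is Bennink's fidelity protocol~\cite{bennink}.
It combines an auxiliary register with classically computed amplitudes.
Its basic version has variance proportional to $\delta\,2^Np_{\rm coll}$, where $p_{\rm coll}$ is the collision probability of the reference, and this factor is exponentially large for concentrated states.
Our circuit removes the factor by sampling exactly from the reference.
It does so by combining conditional-probability state preparation~\cite{grover} with the measure-as-you-go idea of the semiclassical Fourier transform~\cite{griffiths}.

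\subsection{Limitations and noise}

Each shot needs $\mathcal O(N)$ sequential rounds of feed-forward, with a classical calculation in each round.
Fewer shots therefore need not mean less time on a given device.
Moreover, $v(\bar\omega)$ can exceed $v(\rho)$.
Equation~\eqref{eq:main} guarantees a gain over the base scheme only when $\sigma^2$ and $8\delta v(\bar\omega)$ are both well below $v(\rho)$.
We have not evaluated these quantities for specific molecules.

The control qubit must stay coherent throughout a shot, but the estimator tolerates its dephasing.
A $Z$ error on the control commutes with the circuit and flips the final outcome.
Suppose that such a flip occurs independently, with the same probability $\kappa$ in steps 3 and 4.
Then $\hat O$ remains exactly unbiased, and Eq.~\eqref{eq:main} holds with $\delta$ replaced by $\delta+2\kappa$ and $v(\bar\omega)$ by $v_*$ (Appendix~\ref{app:noise}).
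Other errors in the measurement circuit can cause bias.

\subsection{Relationship to classical computational methods}

In variational Monte Carlo, the variance of the local energy vanishes as the trial state approaches an eigenstate.
Assaraf and Caffarel extended this zero-variance principle to general Monte Carlo estimators~\cite{assaraf}.
Result~1 is a counterpart for quantum measurements.
It does not need the amplitudes of the measured state, only those of a nearby reference.

Selected configuration interaction, including its sampled versions~\cite{kanno,robledo}, is a natural source of that reference.
Our algorithm then measures the difference between the classical energy and the energy of the prepared state, and it becomes cheaper as the two states approach each other.

\section{Summary}\label{sec:sum}

We proposed an unbiased estimator of expectation values that converts closeness to a classically known state into a lower variance.
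Starting from a conventional scheme, it reaches a standard deviation of at most $\Delta+7\sqrt{\delta v_*}$ per shot, with two ancillas and at most $5N$ extra CNOT gates.
For unknown concentrated states, it removes the truncation error of CBS and confines the dependence on $R$ to a term of order $\sqrt R/\epsilon$.
We showed that the variance is optimal up to a constant factor in the sense of Result~3, and that small circuits need feed-forward to attain it.
Numerical tests on molecules, and the least number of feed-forward rounds that suffices, are left for future work.

\appendix

\section{Details of the measurements}

\subsection{Construction of $W$}\label{app:W}

The vectors $\ket{u_\pm}=(\ket\phi\pm\ket\eta)/\sqrt2$ are orthogonal.
Hence the $2\times2$ matrix $T=\Tr_{2,\dots,N}\dyad{u_+}{u_-}$ is traceless, and $T=(\vec a+i\vec b)\cdot(X,Y,Z)$ with real vectors $\vec a,\vec b$.
Choose a real unit vector $\vec m$ orthogonal to both, and measure the first qubit in the eigenbasis of $\vec m\cdot(X,Y,Z)$.
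Each eigenvector $\ket e$ satisfies $\ev{T}{e}=0$.
This says that the two conditional vectors $\braket{e}{u_\pm}$ on the remaining qubits are again orthogonal.

Repeating the step gives a sequential basis with $\braket{e_x}{u_+}\braket{u_-}{e_x}=0$ for every $x$.
Let $W$ have eigenvalue $-1$ on $\ket{e_x}$ if $\braket{e_x}{u_-}\ne0$, and $+1$ otherwise.
Then $W\ket{u_\pm}=\pm\ket{u_\pm}$.
It follows that $W\ket\phi=\ket\eta$ and $\ev{W}{\phi}=0$.

\subsection{The interference circuit}\label{app:circ}

Every operation preserves the computational basis of $C$, so we can follow the two branches separately for a fixed output $(x,y)$.

In the branch $C=0$, qubit $j$ holds $x_j$ after step (a).
Before step (c), the helper must then have held $x_j\oplus s_j=y_j$.
Round $j$ therefore acts on qubit $j$ as
\begin{equation}
\sqrt{p_\beta(y_j|y_{<j})}\,\bra{x_j}u_j(x_{<j}).
\end{equation}
In the branch $C=1$, qubit $j$ holds $x_j\oplus s_j=y_j$ after step (a), and the helper held $y_j\oplus s_j=x_j$.
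Round $j$ acts as
\begin{equation}
\sqrt{p_\alpha(x_j|x_{<j})}\,\bra{y_j}u_j(y_{<j}).
\end{equation}
The products over $j$ are $|\beta_y|\bra{e_x}$ and $|\alpha_x|\bra{e_y}$, and the final phase gate gives Eq.~\eqref{eq:control}.
Probabilities conditioned on a prefix of probability zero may be chosen freely, since the product already contains a zero.
The phase of a zero amplitude is likewise arbitrary.

Step (a) needs no CNOT in a fixed product basis.
Otherwise it is a controlled one-qubit unitary, which needs two~\cite{barenco}.
For step (b), write $\ket\theta=\cos\theta\ket0+\sin\theta\ket1$, and let $\ket{\theta_0},\ket{\theta_1}$ be the two required states.
Prepare the helper at angle $\pi/4+(\theta_0-\theta_1)/2$ and apply a CNOT from $C$, which maps $\theta$ to $\pi/2-\theta$ when $C=1$.
Then rotate the helper by $(\theta_0+\theta_1)/2-\pi/4$.
The result is $\ket{\theta_C}$, obtained with one CNOT.
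Steps (c) and (d) use at most one each, which gives the totals $3N$ and $5N$.

\subsection{Classical cost}\label{app:cost}

We count arithmetic operations.
Contracting one qubit of a vector with a one-qubit state does not increase the number of nonzero entries.
Hence, in a sequential basis, every conditional vector of $\ket\phi$ has at most $R$ entries.
After the strings have been sorted once by their suffixes, each contraction takes $\mathcal O(R)$ operations.
The conditional probabilities are ratios of squared norms, and the last contraction gives $\phi_x$ with its phase.
The total is $\mathcal O(RN)$ per shot.

The vectors $\ket{u_\pm}$ have at most $R(M+1)$ entries.
The rotations that define $W$ along an observed string therefore cost $\mathcal O(RMN)$.

For a general $U_g$, write $\ket\phi=\sum_ra_r\ket{z_r}$.
The probability of a prefix $x_{\le j}$ is
\begin{equation}
\sum_{r,r'}a_r^*a_{r'}\bra{z_r}U_g^\dagger\big(\dyad{x_{\le j}}\otimes I\big)U_g\ket{z_{r'}} .
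\end{equation}
Each matrix element, and each amplitude $\mel{x}{U_g}{z_r}$, is computable in time polynomial in $N$ when $U_g$ is a Clifford circuit~\cite{bravyi} or an orbital rotation~\cite{terhal}.
For these schemes $F_g$ is a sum of polynomially many Pauli strings or few-body fermionic operators, so $\ev{F_g}{\phi}$ is also efficiently computable.

\section{Variance formulas}

\subsection{Moments of residual sampling}\label{app:moments}

First let the input be pure, and put $\ket\chi=Q\ket\psi$.
By Eq.~\eqref{eq:control}, the outcome $(x,y,-)$ has amplitude
\begin{equation}
\tfrac12(\psi_x\phi_y-\phi_x\psi_y)=\tfrac12(\chi_x\phi_y-\phi_x\chi_y),
\end{equation}
because the component along $\ket\phi$ cancels.
Let $1_-$ be the indicator of the outcome $-$.
For any real symmetric function $K(x,y)$, exchanging $x$ and $y$ in half of the terms gives
\begin{equation}
\E[K1_-]=\frac12\sum_{x,y}K(x,y)\big(|\chi_x|^2|\phi_y|^2-\chi_x^*\phi_x\,\phi_y^*\chi_y\big).
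\end{equation}
Put $\Gamma=\tilde f(x)+\tilde f(y)$, and take $K=1$, $\Gamma$ and $\Gamma^2$ in turn.
Using $\braket{\phi}{\chi}=0$ and $\ev{\tF}{\phi}=0$, we find
\begin{align}
\E[1_-]&=\tfrac12\braket{\chi},\\
\E[\Gamma1_-]&=\tfrac12\ev{\tF}{\chi},\\
\E[\Gamma^21_-]&=\tfrac12\ev{\tF^2}{\chi}+\tfrac12\braket{\chi}\ev{\tF^2}{\phi}\notag\\
&\quad-|\mel{\phi}{\tF}{\chi}|^2 .
\end{align}
Now $Y=2\Gamma1_-$.
We drop the negative term and average over a decomposition of $\rho$ into pure states.
The average of $\dyad\chi$ is $Q\rho Q=\delta\xi$, which gives Eqs.~\eqref{eq:prob}--\eqref{eq:second}.

\subsection{Proof of Result 1}\label{app:main}

We have $\tilde W=W$ and $\sum_g\pi_g\tF_g=O-O_\phi$.
By Eq.~\eqref{eq:mean}, the three averages have means $\Tr(\rho W)$, $\Tr(\rho QWQ)$ and $\Tr[\rho Q(O-O_\phi)Q]$.
Equation~\eqref{eq:split} then shows that $\hat O$ is unbiased.

A shot in step 2 has second moment $1$.
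A shot in step 3 has second moment at most $4\delta$, by Eq.~\eqref{eq:second} and $W^2=I$.
For step 4, let $\omega$ be any state and put $B=\Tr[(\omega+\phi)\tF^2]$.
Since $[\Tr(\omega\tF)]^2\le B$,
\begin{equation}
\Var_{(\omega+\phi)/2}(F)=\frac B2-\frac{[\Tr(\omega\tF)]^2}{4}\ge\frac B4 .
\label{eq:B}
\end{equation}
Taking $\omega=\xi$ and averaging over $g$ bounds the second moment by $8\delta v(\bar\omega)$.
The shots are independent, so Eq.~\eqref{eq:main} follows.
Substituting the stated allocation gives Eq.~\eqref{eq:opt}.

It remains to compare $\sigma$ with $\Delta$.
Let $\ket\Psi$ purify $\rho$.
Choose $\ket\Phi=\ket\phi\otimes\ket r$ with $\ket r$ proportional to $\braket{\phi}{\Psi}$, or arbitrary if that vector is zero.
Then $|\braket{\Phi}{\Psi}|^2=1-\delta$.
In the Frobenius norm, the projectors $\Phi,\Psi$ satisfy
\begin{gather}
\|[O,\Phi]\|_F=\sqrt2\,\sigma,\qquad\|[O,\Psi]\|_F=\sqrt2\,\Delta,\notag\\
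\|\Phi-\Psi\|_F=\sqrt{2\delta}.
\end{gather}
Shifting $O$ by a constant so that its operator norm is $h$ shows that $\|[O,A]\|_F\le2h\|A\|_F$ for every $A$.
With Eq.~\eqref{eq:basic}, we obtain
\begin{equation}
|\sigma-\Delta|\le2\sqrt{\delta v_*},\qquad\sigma\le\sqrt{v_*}.
\end{equation}
Equation~\eqref{eq:head} follows because $2+2+\sqrt8<7$.
Equation~\eqref{eq:equal} follows from $\sigma^2\le2\Delta^2+8\delta v_*$ and $4\delta\sigma^2\le4\delta v_*$.

\subsection{Dephasing of the control}\label{app:noise}

Summed over the control outcome, $(x,y)$ has probability $(|\psi_x\phi_y|^2+|\phi_x\psi_y|^2)/2$.
Hence $\E[\Gamma]=\Tr(\rho\tF)$ and $\E[\Gamma^2]=\Tr[(\rho+\phi)\tF^2]$.
An independent flip replaces $1_-$, on average, by $\kappa+(1-2\kappa)1_-$.
Therefore
\begin{equation}
\E[Y]=(1-2\kappa)\Tr(\rho Q\tF Q)+2\kappa\Tr(\rho\tF).
\end{equation}
In the combination $\bar Y_3-\sigma\bar Y_2$, the operator $\tF$ is replaced by $O-O_\phi-\sigma W$.
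For this operator the two traces are equal, so the mean does not depend on $\kappa$.

The second moment grows by at most $4\kappa\,\E[\Gamma^2]$.
This is $8\kappa$ in step 3, and at most $16\kappa v_*$ in step 4 by Eq.~\eqref{eq:B} with $\omega=\rho$.

\section{Learning the reference}\label{app:learn}

Let $P_S$ project onto the strings in $S$, and let $\mu=1-\ev{P_S}{\psi}$.
On average, $n\tau_R$ shots of stage (i) fall outside $z_1,\dots,z_R$.
Also, $p(1-p)^n\le1/(en)$ for $0\le p\le1$.
Thus
\begin{equation}
\E|S|\le R+n\tau_R,\qquad\E[\mu]\le\tau_R+\frac{R}{en}.
\end{equation}

Now fix $S$.
For an unnormalized qubit state $c_0\ket0+c_1\ket1$, we have $\ev{X}-i\ev{Y}=2c_0c_1^*$.
By Eq.~\eqref{eq:control}, the output $(x,y)$ therefore contributes $\psi_x\alpha_x^*\psi_y^*\beta_y$ to $\E[\zeta]$.
Summing over $y$ shows that the recorded vector has mean $\braket{\psi}{\beta}P_S\ket\psi$.
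Its squared norm is at most $4|S|$.

Let $\ket b$ be the average of the $n$ recorded vectors divided by $\braket{\psi}{\beta}$.
Then
\begin{equation}
\E\big\|\ket b-P_S\ket\psi\big\|^2\le\frac{4|S|}{wn}.
\end{equation}
The infidelity $\delta$ is the squared distance from $\ket\psi$ to the line through $\ket\phi$, and this line contains $\ket b$.
Since $\ket b$ is supported on $S$,
\begin{equation}
\delta\le\big\|\ket\psi-\ket b\big\|^2=\mu+\big\|\ket b-P_S\ket\psi\big\|^2 .
\end{equation}
Averaging over both stages gives
\begin{equation}
\E[\delta]\le\frac5w\Big(\tau_R+\frac Rn\Big).
\label{eq:Edelta}
\end{equation}
Stage (iii) is unbiased for each learned reference, so the total variance is the mean of the conditional variance.
Equations~\eqref{eq:equal} and \eqref{eq:Edelta} now give Result~2.

\section{Variance of computational basis sampling}\label{app:cbs}

Let $O$ be real, and let $\ket\psi=\sum_{r=1}^Ra_r\ket{z_r}$ with real nonzero $a_r$.
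Put $O_{rr'}=\mel{z_r}{O}{z_{r'}}$ and $A_r=(a_1+a_r)^2/2$.
We start from the error-propagation formula in Appendix~D of Ref.~\cite{kohda}, with its optimal allocation.
Keeping only the contributions of the measurements of $A_r$, it gives
\begin{align}
L\,\Var&\ge\Big[\sum_{r=2}^R|D_r|\sqrt{A_r(1-A_r)}\Big]^2,\label{eq:cbsvar}\\
D_r&=-2\Big(O_{1r}+\sum_{r'\ne1,r}\frac{a_{r'}}{a_1}O_{r'r}\Big).
\end{align}
If $O\ket\psi=E\ket\psi$, then $\sum_{r'\ne r}a_{r'}O_{r'r}=(E-O_{rr})a_r$, and so
\begin{equation}
D_r=-2\,(a_r/a_1)(E-O_{rr}).
\end{equation}
For the state \eqref{eq:model}, $a_r/a_1=1/\sqrt{3(R-1)}$ and $3/8\le A_r\le(2+\sqrt3)/4$.
The latter implies $A_r(1-A_r)\ge1/16$.
The sum in Eq.~\eqref{eq:cbsvar} is therefore at least $\gamma\sqrt{(R-1)/12}$, which gives Eq.~\eqref{eq:cbs}.

\section{Proofs of the lower bounds}

\subsection{Proof of Result 3}\label{app:lower1}

In setting $g$, let the measurement have positive operators $\{\Pi_z\}$ and reported values $f(z)$.
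Put $F_g=\sum_zf(z)\Pi_z$.
Unbiasedness means that $\sum_g\pi_gF_g=O$.
We have
\begin{equation}
\sum_zf(z)^2\Pi_z-F_g^2=\sum_z[f(z)-F_g]\Pi_z[f(z)-F_g]\ge0 .
\end{equation}
The variance in setting $g$ is thus at least $\Var_\omega(F_g)$.
Hence Eq.~\eqref{eq:basic} holds for every unbiased scheme, and $v(\phi)\ge\sigma^2$.

A variance is concave in the underlying distribution, so $v$ is concave in the state.
Let $\omega_*$ attain $v_*$.
The state $\rho=(1-\delta)\phi+\delta\omega_*$ has $\Tr(\rho Q)\le\delta$, and concavity gives Eq.~\eqref{eq:lower}.

The same mixture applies to methods that are biased or adapt between shots.
Suppose that such a method uses $L$ single-copy measurements and has error at most $\epsilon$ with probability $5/6$ whenever $\Tr(\rho Q)\le\delta$.
Given an arbitrary state $\omega$, run the method on $(1-\delta)\phi+\delta\omega$.
To do so, use a copy of $\omega$ with probability $\delta$ in each shot, and otherwise simulate the outcome on $\phi$ classically.
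This estimates $\Tr(\omega O)$ to within $\epsilon/\delta$.
By Markov's inequality, it succeeds with probability at least $2/3$ when limited to $6\delta L$ copies of $\omega$.

Consequently, if arbitrary states require $V/\epsilon'^2$ copies at precision $\epsilon'=\epsilon/\delta$ with the same measurements, then $L\ge\delta V/(6\epsilon^2)$.

\subsection{Proof of Result 4}\label{app:lower2}

For a $k$-qubit state $\ket{\phi_0}$, take
\begin{align}
\ket\phi&=\ket{\phi_0}\otimes\ket{0\cdots0},\qquad O=(I-\dyad{\phi_0})\otimes I,\notag\\
\rho&=(1-\delta)\phi+\delta\,(I/R)\otimes\dyad{0\cdots0}.
\end{align}
For part (ii), run the circuit on the first $k$ qubits with reference $\ket{\phi_0}$, and report $2$ for the outcome $-$ and $0$ otherwise.
By Eq.~\eqref{eq:prob}, the mean is the expectation value of $O$ in any input state.
In $\rho$, the second moment is $2\Tr(\rho O)\le2\delta$.

For part (i), the idea is that a small variance requires many outcomes that almost never occur on $\ket{\phi_0}$.
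We first show that, for a random $\ket{\phi_0}$, no small circuit has many such outcomes.

On the states used here, all qubits except the first $k$ start in $\ket0$, and a circuit touches at most $2G$ of them.
We may therefore assume that it has exactly $G$ two-qubit gates on $k+2G\le3G$ qubits.
Let $J$ be the isometry that it defines on $\mathbb C^R$, and put
\begin{equation}
q_z=\|J^\dagger\ket z\|^2/R,\qquad p_z=|\mel{z}{J}{\phi_0}|^2 .
\end{equation}
These are the outcome distributions for the inputs $I/R$ and $\ket{\phi_0}$.
Let $s=\delta^{1/4}$, and call $z$ \textit{rare} if $p_z\le s^2q_z$.
Define
\begin{equation}
\Theta(J,\phi_0)=\sum_z\sqrt{q_z}\,\max\Big\{0,\ \sqrt{q_z}-\frac{\sqrt{p_z}}{2s}\Big\}.
\end{equation}
A rare outcome contributes at least $q_z/2$, so the total $q$-weight of the rare outcomes is at most $2\Theta$.

Draw $\ket{\phi_0}$ from the Haar measure.
Its squared overlap with a fixed unit vector is at most $t\in[0,1]$ with probability $1-(1-t)^{R-1}\le Rt$.
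The term $z$ in $\Theta$ is at most $q_z$, and it vanishes unless $p_z<4s^2q_z$.
That event has probability at most $4s^2$, so $\E[\Theta]\le4s^2$.

Both $(\sqrt{q_z})_z$ and $(\sqrt{p_z})_z$ are unit vectors.
If they change by $d_q$ and $d_p$ in Euclidean norm, then $\Theta$ changes by at most $2d_q+d_p/(2s)$.
Changing $\ket{\phi_0}$ by a vector of norm $\theta$ gives $d_q=0$ and $d_p\le\theta$.
Changing $J$ by $\theta$ in operator norm gives $d_q,d_p\le\theta$.
Thus $\Theta$ has Lipschitz constant at most $1/(2s)$ in $\ket{\phi_0}$, and at most $3/s$ in $J$.

L\'evy's lemma~\cite{hayden} states that an $\ell$-Lipschitz function on the unit sphere of $\mathbb C^R$ exceeds its mean by more than $t$ with probability at most $2\exp(-c_0Rt^2/\ell^2)$, where $c_0>0$ is an absolute constant.
For a fixed circuit, it gives
\begin{equation}
\Pr[\Theta>5s^2]\le2\exp(-4c_0R\,\delta^{3/2}).
\label{eq:levy}
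\end{equation}

Now set $\theta=s^3/3$.
Each gate can be placed in at most $(3G)^2$ ways.
The group $U(4)$ lies in the unit ball of a 32-dimensional real normed space, so it has a $(\theta/G)$-net with at most $(3G/\theta)^{32}$ elements.
Hence a fixed set of $\exp[\mathcal O(G\ln(G/\delta))]$ circuits approximates every allowed circuit to within $\theta$.
If $c$ in Eq.~\eqref{eq:size} is small enough, a union bound with Eq.~\eqref{eq:levy} gives a state $\ket{\phi_0}$ for which $\Theta\le5s^2$ on the whole set.
For this state, every allowed circuit has $\Theta\le6s^2$.
Its rare outcomes therefore have $q$-weight at most $12s^2$.

Consider any unbiased scheme built from allowed circuits.
In each setting, subtract from the reported value its mean under $p$, and call the result $\tilde f$.
This changes no variance within a setting.
The subtracted means average to $\ev{O}{\phi}=0$.
Write $\langle\cdot\rangle_p$ and $\langle\cdot\rangle_q$ for averages over both settings and outcomes, and put $V_p=\langle\tilde f^2\rangle_p$ and $V_q=\langle\tilde f^2\rangle_q$.

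Unbiasedness on the input $I/R$ gives $\langle\tilde f\rangle_q=1-1/R\ge1/2$.
We apply the Cauchy--Schwarz inequality separately to the rare outcomes and to the others, for which $q_z<p_z/s^2$.
Since $s^4=\delta$,
\begin{equation}
\frac12\le\sqrt{12s^2V_q}+\frac{\sqrt{V_p}}{s}\le\frac{\sqrt{13(V_p+\delta V_q)}}{s}.
\end{equation}
Thus $V_p+\delta V_q\ge\sqrt\delta/52$.

In the state $\rho$, the outcome distribution is $(1-\delta)p+\delta q$.
The squared mean of $\tilde f$ in a setting is at most $\delta^2\sum_zq_z\tilde f(z)^2$.
Therefore
\begin{equation}
v(\rho)\ge(1-\delta)V_p+\delta V_q-\delta^2V_q\ge\frac{\sqrt\delta}{104},
\end{equation}
where the last step uses $\delta\le1/2$.
This proves part (i).

\begin{thebibliography}{99}
\bibitem{peruzzo} A. Peruzzo \textit{et al.}, Nat. Commun. \textbf{5}, 4213 (2014).
\bibitem{gonthier} J. F. Gonthier \textit{et al.}, Phys. Rev. Research \textbf{4}, 033154 (2022).
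\bibitem{verteletskyi} V. Verteletskyi, T.-C. Yen, and A. F. Izmaylov, J. Chem. Phys. \textbf{152}, 124114 (2020).
\bibitem{crawford} O. Crawford \textit{et al.}, Quantum \textbf{5}, 385 (2021).
\bibitem{huggins} W. J. Huggins \textit{et al.}, npj Quantum Inf. \textbf{7}, 23 (2021).
\bibitem{huang} H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. \textbf{16}, 1050 (2020).
\bibitem{hadfield} C. Hadfield, S. Bravyi, R. Raymond, and A. Mezzacapo, arXiv:2006.15788.
\bibitem{gresch} A. Gresch and M. Kliesch, Nat. Commun. \textbf{16}, 689 (2025).
\bibitem{rowland} J. Rowland, R. Sarkar, N. P. D. Sawaya, N. M. Tubman, and R. LaRose, arXiv:2604.07156.
\bibitem{kohda} M. Kohda, R. Imai, K. Kanno, K. Mitarai, W. Mizukami, and Y. O. Nakagawa, Quantum expectation-value estimation by computational basis sampling, arXiv:2112.07416.
\bibitem{kanno} K. Kanno \textit{et al.}, arXiv:2302.11320.
\bibitem{robledo} J. Robledo-Moreno \textit{et al.}, arXiv:2405.05068.
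\bibitem{sen} A. Sen, Learning sparse quantum states, arXiv:2609.12219.
\bibitem{lee} S. Lee, L. Jiang, and K. Sharma, Learning sparse quantum states from single-qubit measurements, arXiv:2609.35648.
\bibitem{lenihan25} C. Lenihan \textit{et al.}, arXiv:2506.15438.
\bibitem{lenihan26} C. Lenihan \textit{et al.}, Measurement-efficient energy estimator for quantum chemistry of photodynamic materials, arXiv:2610.26689.
\bibitem{walgate} J. Walgate, A. J. Short, L. Hardy, and V. Vedral, Phys. Rev. Lett. \textbf{85}, 4972 (2000).
\bibitem{zhou} S. Zhou, C.-L. Zou, and L. Jiang, Quantum Sci. Technol. \textbf{5}, 025005 (2020).
\bibitem{buhrman} H. Buhrman, R. Cleve, J. Watrous, and R. de Wolf, Phys. Rev. Lett. \textbf{87}, 167902 (2001).
\bibitem{vermersch} B. Vermersch \textit{et al.}, arXiv:2304.12292.
\bibitem{radin} M. D. Radin and P. Johnson, arXiv:2106.04755.
\bibitem{izmaylov} A. F. Izmaylov, arXiv:2609.08170.
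\bibitem{simon} S. Simon \textit{et al.}, arXiv:2402.14791.
\bibitem{bennink} R. S. Bennink, Efficient verification of anticoncentrated quantum states, arXiv:2012.08463.
\bibitem{grover} L. Grover and T. Rudolph, arXiv:quant-ph/0208112.
\bibitem{griffiths} R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. \textbf{76}, 3228 (1996).
\bibitem{assaraf} R. Assaraf and M. Caffarel, Phys. Rev. Lett. \textbf{83}, 4682 (1999).
\bibitem{barenco} A. Barenco \textit{et al.}, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{bravyi} S. Bravyi \textit{et al.}, Quantum \textbf{3}, 181 (2019).
\bibitem{terhal} B. M. Terhal and D. P. DiVincenzo, Phys. Rev. A \textbf{65}, 032325 (2002).
\bibitem{hayden} P. Hayden, D. W. Leung, and A. Winter, Commun. Math. Phys. \textbf{265}, 95 (2006).
\end{thebibliography}

\end{document}
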